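# Nonlinear realizations of $W$ symmetries of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend the coset derivation of the $sl_3$ Toda system from the linear algebra $W_3^\infty$ to every simple Lie algebra and every $sl_2$ embedding. The extension adds two central generators to $W^\infty_+\times W^\infty_-$. We prove that they can be dispensed with only for $sl_2$ and $sl_3$, so that the original two-dimensional construction has no literal analogue for $W_N$ with $N\ge4$. For the extended coset we give an action with infinitely many auxiliary fields. The symmetry $W^\infty_+\times W^\infty_-$ closes on it off shell, and its field equations yield all the covariant reduction constraints.

**1. Introduction.** The classical $W$ algebras are nonlinear, so the coset method [2] does not apply to them directly. Ivanov, Krivonos and Pichugin [1] overcame this for $W_3$ by counting all composite currents as independent generators of a Lie algebra $W_3^\infty$. Following the treatment of the Liouville equation in [3], they obtained the $sl_3$ Toda equations as the constraints selecting a two-dimensional fully geodesic surface in a coset space. They left two problems open. They expected all other Toda systems to arise in the same way. They also asked for an action which has the symmetry $W^\infty_{3+}\times W^\infty_{3-}$ off shell and gives all the constraints as field equations.

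The method was later applied to the Boussinesq equation and its $N=2$ extension [4], and to $W_3^{(2)}$ [5]. To our knowledge this derivation of Toda systems has not been carried beyond $sl_3$. By other methods, $W$ transformations have been described as field-dependent gauge transformations [6,7], as higher symmetries of Toda systems [8], and as diffeomorphisms of spaces with extra coordinates [9]. The closest precursor of our action is the covariant $W$ gravity of de Boer and Goeree [10].

In this letter we treat both problems for every simple Lie algebra $\mathfrak g$ and every $sl_2$ embedding. We establish three statements.

**(A)** The Toda system is a covariant reduction of a coset space of $W^\infty_+\times W^\infty_-\times\mathbb R^2$ (Secs. 3 and 4).

**(B)** The central factor $\mathbb R^2$ can be removed if and only if $\mathfrak g$ is $sl_2$ or $sl_3$ (Sec. 5).

**(C)** The constraints of (A) follow from an action on which $W^\infty_+\times W^\infty_-$ is realized off shell (Sec. 6).

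Statement (A) rests on standard Drinfeld–Sokolov theory. The main new results are (B) and (C). As in [1], everything is classical, local and infinitesimal.

**2. From $W(\mathfrak g,f)$ to $W^\infty$.** Let $\mathfrak g$ be a split real simple Lie algebra with adjoint group $G$ and invariant form $\langle\,,\rangle$. Fix an $sl_2$ subalgebra,
$$[h,e]=e,\qquad [h,f]=-f,\qquad [e,f]=2h .$$
Let $\mathfrak g_j$ be the eigenspaces of $\mathrm{ad}\,h$. The centralizers $\mathfrak g^e$ and $\mathfrak g^f$ are dual to each other. We write $\pi$ for the projection onto $\mathfrak g^f$ along $[e,\mathfrak g]=(\mathfrak g^e)^\perp$. The currents are the components of $w(z)\in\mathfrak g^e$, and a component in $\mathfrak g_j$ has spin $j+1$. We use two facts from [6,7].

(i) For every $a(z)\in\mathfrak g^f$ there is exactly one $\epsilon(z)\in\mathfrak g$ with
$$\pi\epsilon=a,\qquad \nabla\epsilon\equiv\partial\epsilon+[f+w,\epsilon]\in\mathfrak g^e . \tag{1}$$
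It is a differential polynomial in $a$ and $w$, linear in $a$. In particular, $a=0$ forces $\epsilon=0$.

(ii) If the grading is integral, every $\partial+A$ with $A\in f+\mathfrak g_{\ge0}$ equals $\nu^{-1}(\partial+f+w)\nu$ for unique $\nu\in\exp\mathfrak g_{>0}$ and $w\in\mathfrak g^e$. Both are differential polynomials in $A$.

Let $\mathcal P$ be the ring of polynomials in the components of $w_n=\partial^nw$, $n\ge0$, and let $I$ be the ideal which they generate. We define
$$W^\infty=\mathcal P[z]/\partial\mathcal P[z]$$
and write $\int P$ for the class of $P$. For $F\in W^\infty$ put $a_F=\delta F/\delta w$, and let $\epsilon_F$ solve (1) with $a=a_F$. The formulas
$$X_Fz=0,\qquad X_Fw_n=\partial^n\nabla\epsilon_F,\qquad [F,\textstyle\int P]=\int X_FP \tag{2}$$
give the Poisson bracket of the classical algebra $W(\mathfrak g,f)$, and $[X_F,X_{F'}]=X_{[F,F']}$ [6,7]. For the principal embedding in $sl_3$, $W^\infty$ is the truncated algebra $\widetilde W_3^\infty$ of [1]. The composite generators form the subalgebra $\mathcal N=\int I^2[z]$. The remaining generators are $\int\langle a(z),w\rangle$ with polynomial $a$.

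The parameters obey
$$\epsilon_{[F,F']}=X_F\epsilon_{F'}-X_{F'}\epsilon_F+[\epsilon_F,\epsilon_{F'}] . \tag{3}$$
Indeed, evaluating $[X_F,X_{F'}]w$ shows that the difference $\eta$ of the two sides satisfies $\nabla\eta=0$. Looking at the highest derivative of $w$ in this equation, we see that $\eta$ depends on $z$ only. Hence $[\mathfrak g^e,\eta]=0$ and $\partial\eta=-[f,\eta]$, so all $(\mathrm{ad}f)^k\eta$ commute with $\mathfrak g^e$. Then $\eta$ commutes with all $(\mathrm{ad}f)^k\mathfrak g^e$. These span $\mathfrak g$, so $\eta=0$.

The Virasoro generators are $L_n=\int z^{n+1}\big(\langle f,w\rangle+\frac12\langle w,w\rangle\big)$. One has $\epsilon_{L_{-1}}=f+w$ and $\epsilon_{L_0}=z(f+w)-h$. Consequently
$$[L_{-1},\textstyle\int P]=-\int\partial_zP, \tag{4}$$
where $\partial_z$ acts on the explicit $z$ only, and $X_{L_0}$ at $z=0$ multiplies each monomial by its spin.

At $w=0$ only the linear part of $F$ contributes to $\epsilon_F$. The map
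$$\mathfrak g^f[z]\to\mathfrak g\oplus\mathfrak g^e[z],\qquad a\mapsto\big(\epsilon(0),\ \partial\epsilon+[f,\epsilon]\big) \tag{5}$$
is a bijection. To invert it, solve the linear differential equation for $\epsilon$ and put $a=\pi\epsilon$; the solution is polynomial because $\mathrm{ad}f$ is nilpotent.

Let $\mathcal V\subset W^\infty$ be the subalgebra preserving $w=0$. It contains $\mathcal N$, $L_0$ and $L_{\pm1}$. By (3) and (5), $F\mapsto\epsilon_F|_{w=0,z=0}$ is a homomorphism of $\mathcal V$ onto $\mathfrak g$ with kernel $\mathcal N$. This is the known identification of the wedge algebra with $\mathfrak g$ [11].

**3. Nonlinear realizations of $W^\infty$.** We take two copies $W^\infty_\pm$. The second is built on the triple $(f,-h,e)$, and its quantities carry a bar. Consider the space $M$ with coordinates
$$x^\pm,\qquad \gamma\in G,\qquad w_n\in\mathfrak g^e,\qquad \bar w_n\in\mathfrak g^f\qquad(n\ge0).$$
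A function on $M$ depends on finitely many of them. Define vector fields by
$$\begin{aligned}&D_+x^+=1,&&D_+w_n=w_{n+1},&&D_+\gamma=-(f+w_0)\gamma,\\ &&&X_Fw_n=D_+^n\nabla\epsilon_F,&&X_F\gamma=-\epsilon_F\gamma .\end{aligned} \tag{6}$$
All other components vanish, and $z,\partial$ in $\nabla\epsilon_F$ and $\epsilon_F$ are replaced by $x^+,D_+$. The fields $D_-$ and $X_{\bar F}$ follow by the mirror substitution
$$\gamma\to\gamma^{-1},\qquad x^+\leftrightarrow x^-,\qquad e\leftrightarrow f,\qquad\text{barred}\leftrightarrow\text{unbarred}.$$
We shall usually write formulas for one sector only.

By (3), the $X_F$ represent $W_+^\infty$ on $M$. They commute with $D_+$, since
$$[X_F,D_+]\gamma=(D_+\epsilon_F+[f+w_0,\epsilon_F]-X_Fw_0)\gamma=0 .$$
The two sectors commute because they multiply $\gamma$ from opposite sides. So $M$ carries an action of
$$\mathcal G=W^\infty_+\oplus W^\infty_-\oplus\mathbb RD_+\oplus\mathbb RD_- ,$$
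in which $D_\pm$ are central. The translations $\partial/\partial x^\pm$ are the generators $D_\pm-L^\pm_{-1}$.

This action is transitive: at any point, any finite set of components of a tangent vector can be produced by a generator. To see this, regard the $w_n$ as the Taylor coefficients of a formal series. Solve $\nabla\epsilon=\delta w$ with the required initial value of $\epsilon$, and truncate $a=\pi\epsilon$ at a sufficiently high order.

The origin $o$ is the point $x^\pm=0$, $\gamma=1$, $w_n=\bar w_n=0$. Its stability algebra is
$$\mathcal H=\{(F,\bar F)\in\mathcal V_+\oplus\mathcal V_-:\ \epsilon_F(o)=\bar\epsilon_{\bar F}(o)\},\qquad \mathcal H/(\mathcal N_+\oplus\mathcal N_-)\simeq\mathfrak g . \tag{7}$$
By (5), the generators of $\mathcal G/\mathcal H$ correspond one-to-one to the coordinates of $M$. Thus $M$ is the coset space of $\mathcal G$ over $\mathcal H$, and (6) is its transformation law to all orders. For $W_3$, $\mathcal H$ is the reduction algebra $\widetilde{\mathcal G}$ of [1]: the diagonal $sl_3$ together with all composite generators.

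**4. Toda systems from $W^\infty$.** Covariant reduction [3] sets to zero all Cartan forms outside a subalgebra containing the stability algebra. These forms cut out the invariant distribution whose value at the origin is the image of that subalgebra. We choose $\mathcal H\oplus\mathbb RD_+\oplus\mathbb RD_-$. Since $D_\pm$ are central, the distribution is spanned by $D_\pm$. Its leaves are the two-dimensional fully geodesic surfaces in the sense of [1,3].

With the coset parameters regarded as fields on the $x^\pm$ plane, the constraints read
$$\partial_+\gamma=-(f+w_0)\gamma,\qquad \partial_-\gamma=\gamma(e+\bar w_0), \tag{8a}$$
$$C_n\equiv\partial_+w_n-w_{n+1}=0,\qquad \bar C_n\equiv\partial_-\bar w_n-\bar w_{n+1}=0, \tag{8b}$$
$$\partial_-w_n=0,\qquad\partial_+\bar w_n=0 . \tag{8c}$$
Equations (8b) are inverse Higgs constraints [12], which eliminate the infinite towers. What remains is the WZNW system with both currents in the Drinfeld–Sokolov gauge. This is the generalized Toda theory attached to the embedding [7].

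For an integral grading we can exhibit the Toda field by the Gauss decomposition, as in [7]. Write $\gamma=\nu g\bar\nu$ with $\nu\in\exp\mathfrak g_{>0}$, $g\in\exp\mathfrak g_0$, $\bar\nu\in\exp\mathfrak g_{<0}$, and put
$$\partial_++A=\nu^{-1}(\partial_++f+w_0)\nu,\qquad \partial_-+\bar A=\bar\nu(\partial_-+e+\bar w_0)\bar\nu^{-1}.$$
Separating grades turns (8a) into
$$A=f-\partial_+g\,g^{-1},\qquad \bar A=e+g^{-1}\partial_-g, \tag{9a}$$
$$\nu^{-1}\partial_-\nu=geg^{-1},\qquad \partial_+\bar\nu\,\bar\nu^{-1}=-g^{-1}fg . \tag{9b}$$
By (ii), equations (9a) express $\nu,\bar\nu,w_0,\bar w_0$ through $g$ and its derivatives. The condition $\partial_-w_0=0$ says that $\partial_++A$ commutes with $\partial_-+geg^{-1}$, that is,
$$\partial_-(\partial_+g\,g^{-1})=[geg^{-1},f] . \tag{10}$$

Conversely, let $g$ solve (10), and define the other fields by (9a) and (8b). Then $\beta=\nu geg^{-1}\nu^{-1}-\partial_-\nu\,\nu^{-1}$ lies in $\mathfrak g_{>0}$, so $\pi\beta=0$. It obeys $\nabla\beta=\partial_-w_0\in\mathfrak g^e$. By (i), $\beta=0$ and $\partial_-w_0=0$. Together with the mirror argument this gives (9b) and (8c).

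Hence (8) is equivalent to (10), and (6) induces the standard realization $\delta g\,g^{-1}=-(\nu^{-1}\epsilon_F\nu)_0$. For the principal embedding, with $g=\exp\phi$ and $2h=\sum c_i\alpha_i^\vee$, equation (10) is the usual Toda system
$$\partial_+\partial_-\phi=\sum_i c_i\,\alpha_i^\vee\exp\alpha_i(\phi).$$
This establishes (A).

**5. Geodesic subspaces of finite dimension.** No central generators occur in [1]. There the geodesic surface is the coset of $\mathcal H$ over a subalgebra of codimension two, and the $W$ generators shift $x^\pm$ by field-dependent amounts. To decide when this is possible we shall prove the following.

*Every subalgebra $\mathcal H_0\subset\mathcal H$ of finite codimension contains all composite generators. It is therefore the preimage of a subalgebra of $\mathfrak g$ under (7).*

Let $d$ be the codimension. By the realization theorem [13], $\mathcal H$ has a homomorphism into the formal vector fields in $d$ variables whose kernel is the largest ideal contained in $\mathcal H_0$. Let $K$ be the intersection of this kernel with $\mathcal N=\mathcal N_+$. Since $\mathcal H$ projects onto $\mathcal V=\mathcal V_+$, we have $[\mathcal V,K]\subset K$. It suffices to show that $K=\mathcal N$, which we do in five steps.

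*Step 1: an identity.* Vector fields in $d$ variables satisfy the standard Lie identity (see [14])
$$\sum_{\sigma\in S_m}\mathrm{sgn}\,\sigma\;[E_{\sigma(1)},[\dots[E_{\sigma(m)},E_{m+1}]\dots]]=0,\qquad m=(d+1)^2 . \tag{11}$$
Indeed, each term contains exactly $m$ derivatives. A term survives antisymmetrization only if $E_1,\dots,E_m$ enter it through distinct pairs (component, multi-index of derivatives). There are $d$ pairs of order zero and $d^2$ of order one. So at least $d^2+2(m-d-d^2)=m+1$ derivatives would be needed. It follows that the left side of (11) lies in $K$ for all $E_l\in\mathcal N$.

*Step 2: passing to currents.* For $P\in\mathcal P$ write $F\cdot P=X_FP|_{z=0}$. This is a representation of $W^\infty$, and $\mathcal V$ preserves each power $I^r$. Define
$$J=\{P\in I^2:\ \textstyle\int z^nP\in K\ \text{ for all } n\ge0\}.$$
We must show that $J=I^2$.

The set of $Q\in I^2[z]$ with $\int z^nQ\in K$ for all $n$ is stable under multiplication by $z$. By (4) it is also stable under $\partial_z$. Together with $Q$ it therefore contains $Q|_{z=0}=\sum_j(-z)^j\partial_z^jQ/j!$. Applying this to $Q=X_FP$, and using $[F,\int z^nP]=\int z^nX_FP$, we find
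$$K\cdot I^2\subset J,\qquad \mathcal V\cdot J\subset J . \tag{12}$$
Since $L_0\in\mathcal V$, the space $J$ is graded by spin.

*Step 3: the leading action of quadratic generators.* Put $u=\langle f,w\rangle$. Let $v$ denote any component of $w$ in the orthogonal complement of the $sl_2$ subalgebra. At $w=0$, equation (1) splits along this decomposition of $\mathfrak g$. The parameter $a(z)f$ gives $\epsilon=af-a'h-\frac12a''e$ and $\nabla\epsilon=-\frac12a'''e$. Hence, for $F\in\mathcal N$,
$$X_Fu\equiv\kappa\,\partial^3\frac{\delta F}{\delta u}\pmod{I^2},\qquad\kappa=-\tfrac12\langle e,f\rangle\neq0 . \tag{13}$$
Also $X_Fv\equiv0$ if the quadratic part of $F$ contains only $u$. For $Q_{i,n}=\frac12\int z^nu_i^2$ this gives
$$Q_{i,n}\cdot u_k\equiv(-1)^i\kappa\,\frac{(k+i+3)!}{(k+i+3-n)!}\;u_{k+2i+3-n}\pmod{I^2}, \tag{14}$$
where the right side is zero for $n>k+i+3$.

*Step 4: $J$ contains $u^2$ up to cubic terms.* By (14), $Q_{i,2i+4}$ sends $u_k$ to a multiple of $u_{k-1}$, and this multiple is nonzero exactly when $k\ge i+1$. The system is triangular. So there are linear combinations $E_1,\dots,E_{m+1}$ of these generators with
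$$E_l\cdot u_k\equiv\delta_{kl}\,u_{k-1}\pmod{I^2},\qquad 0\le k\le m+1 .$$
Let $Z\in K$ be the left side of (11) for these $E_l$. They act on $u_0,\dots,u_{m+1}$ as consecutive matrix units, so only the identity permutation contributes. Thus $Z\cdot u_{m+1}\equiv u_0$ and $Z\cdot u_0\equiv0$. By (12),
$$P=Z\cdot(u_0u_{m+1})\in J,\qquad P\equiv u_0^2\pmod{I^3}.$$

*Step 5: all monomials.* The generator $\frac12\int z^3P$ belongs to $K$. Modulo $I^2$ it annihilates the $v_k$ and multiplies $u_k$ by $\kappa\,(k+3)!/k!$. These numbers all have the same sign. By (12), every monomial of degree $r\ge2$ containing some $u_k$ therefore lies in $J+I^{r+1}$.

Any other monomial of degree $r$ has the form $v_k\mu$. Choose $P'\in J$ with $P'\equiv u_0\mu \pmod{I^{r+1}}$, and take $F=\int z^3u_0v_k\in\mathcal N$. By (13),
$$F\cdot P'\equiv6\kappa\,v_k\mu+u_0\,(F\cdot\mu)\pmod{I^{r+1}} .$$
The left side lies in $J$, and the last term has just been dealt with. Hence $I^r\subset J+I^{r+1}$ for every $r\ge2$, and so $I^2=J+I^r$ for every $r\ge2$. Since $J$ is graded and $I^r$ contains no spins below $r$, we conclude that $J=I^2$. The assertion is proved.

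We now turn to (B). In a construction of the type of [1], the coset parameters are $x^\pm$ and the independent derivatives of the Toda fields, so the coset is locally $M$. The generators must induce the standard variations of solutions, but they may also move the coordinates. Such a construction is thus an action of $W_+^\infty\oplus W_-^\infty$ near $o$ by vector fields
$$Y_F=X_F+\xi_F^+D_++\xi_F^-D_- , \tag{15}$$
where $F$ now runs over both sectors and the $\xi^\pm_F$ are arbitrary functions. The surface through $o$ has to be an orbit of $\mathcal H$. In other words, the map $F\mapsto\xi_F^\pm(o)$ from $\mathcal H$ to $\mathbb R^2$ has to be onto.

The kernel of this map is the stability algebra of $o$ for the action (15), so it is a subalgebra of codimension at most two in $\mathcal H$. As we have just shown, it comes from a subalgebra of $\mathfrak g$. By Lie's classification of transformation groups of the line and the plane [15], the only split simple algebras with a proper subalgebra of codimension at most two are $sl_2$ and $sl_3$.

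For every other $\mathfrak g$, therefore, $\xi_F^\pm(o)=0$ for all $F\in\mathcal H$, and the construction does not exist. Even the conformal law $\delta x^\pm=\lambda^\pm(x^\pm)$ cannot then be extended to an action (15). The reason is that $\mathcal H$ contains $L^+_{-1}-L^-_1$, which would shift $x^+$ at the origin.

Conversely, let $\mathfrak p\subset\mathfrak g$ have codimension two. We may take a Cartan subalgebra of $sl_2$ or a maximal parabolic subalgebra of $sl_3$. (The subalgebra called Borel in [1] is six-dimensional and is of the latter kind.) By (3), the operators
$$X_F+\epsilon_F,\qquad X_{\bar F},\qquad D_++f+w_0,\qquad D_-$$
represent $\mathcal G$. Conjugate them by $\exp(x^+y_++x^-y_-)$, with $y_\pm\in\mathfrak g$ chosen so that the matrix parts of the last two span a complement of $\mathfrak p$ at $o$. Near $o$ there are then unique functions $\xi_F^\pm$ for which the matrix part of the combination (15) lies in $\mathfrak p$. Commutators preserve this property, so uniqueness gives $[Y_F,Y_{F'}]=Y_{[F,F']}$. As $F$ runs over $\mathcal H$, $\epsilon_F(o)$ runs over $\mathfrak g$, and hence $\xi_F^\pm(o)$ runs over $\mathbb R^2$. This completes the proof of (B).

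More generally, the finite-dimensional cosets of $\mathcal H$ are precisely those of $\mathfrak g$. For $W_N$ the smallest nontrivial one is locally $\mathbb{RP}^{N-1}$. So the $N-1$ coordinates familiar from [9] are the least number on which $\mathcal H$ can act nontrivially.

**6. The off-shell action.** We return to the realization (6), which exists for every $\mathfrak g$. The coset fields are now unconstrained, and $\delta_F$ acts on them pointwise by (6). The operator $D_+$ in these formulas is algebraic. For any function $\Phi(x^+,w_n)$ it differs from the true derivative by
$$(\partial_+-D_+)\Phi=\sum_n\Big\langle C_n,\frac{\partial\Phi}{\partial w_n}\Big\rangle . \tag{16}$$

No Lagrangian built from finitely many coset fields and their derivatives can serve. Its variation has the form $\int\sum_k\langle\alpha_k,D_+^ka_F\rangle$, with finitely many $\alpha_k$ that are independent of $F$. For $F=\frac12\int\langle c,w_i\rangle^2$, $c\in\mathfrak g^f$, we have $D^k_+a_F=\pm\langle c,w_{2i+k}\rangle c$. For large $i$ the field $w_{2i+k}$ occurs nowhere else, so invariance forces $\alpha_k=0$. By transitivity and the mirror argument, all Euler–Lagrange expressions then vanish identically.

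We therefore add fields $b,\bar b\in\mathfrak g$, together with multipliers $\lambda^n\in\mathfrak g^f$ and $\bar\lambda^n\in\mathfrak g^e$. The multipliers are covectors to the towers: in each configuration only finitely many of them are nonzero, their number being arbitrary. Let $j=\partial_+\gamma\,\gamma^{-1}$, and let $\Gamma$ be the WZNW functional, $\delta\Gamma=\int\langle\delta\gamma\,\gamma^{-1},\partial_-j\rangle$. The action is
$$\begin{aligned}S&=S_1+\int d^2x\sum_{n\ge0}\big(\langle\lambda^n,C_n\rangle+\langle\bar\lambda^n,\bar C_n\rangle\big),\\ S_1&=\Gamma[\gamma]+\int d^2x\,\big(\langle b,\gamma\bar b\gamma^{-1}\rangle-\langle b,j+f+w_0\rangle+\langle\bar b,\gamma^{-1}\partial_-\gamma-e-\bar w_0\rangle\big).\end{aligned} \tag{17}$$
It is invariant under the mirror substitution, under translations, and under Lorentz boosts accompanied by conjugation with $\exp(th)$. We check in turn its $W^\infty$ invariance, the closure of the algebra, and the field equations.

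*Invariance.* Let the barred fields be inert under $\delta_F$, and put
$$\delta_Fb=\partial_-\epsilon_F+[b,\epsilon_F] . \tag{18}$$
Then $\gamma^{-1}(\partial_-+b)\gamma$ is invariant, and so are the terms containing $\bar b$. Further,
$$\delta_F\Gamma=\int\langle\partial_-\epsilon_F,j\rangle,\qquad \delta_F(j+f+w_0)=(D_+-\partial_+)\epsilon_F+[j+f+w_0,\epsilon_F].$$
Adding the contributions, we obtain
$$\delta_FS_1=\int d^2x\,\big(\langle b,(\partial_+-D_+)\epsilon_F\rangle+\langle a_F,\partial_-w_0\rangle\big). \tag{19}$$

Let $P$ be a density of $F$, and define $p_n=\sum_{k\ge0}(-D_+)^k\,\partial P/\partial w_{n+k+1}$. Then $p_{-1}=a_F$ and $\partial P/\partial w_n=p_{n-1}+D_+p_n$. With sums over $n\ge0$, these relations give
$$\langle a_F,\partial_-w_0\rangle=\partial_-P-\partial_+\sum_n\langle p_n,\partial_-w_n\rangle+\sum_n\big(\langle(\partial_+-D_+)p_n,\partial_-w_n\rangle+\langle p_n,\partial_-C_n\rangle\big).$$
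By (16), equation (19) becomes $\delta_FS_1=\int\sum_n\langle R_F^n,C_n\rangle$, where
$$R_F^n=\frac{\partial}{\partial w_n}\Big(\langle b,\epsilon_F\rangle+\sum_m\langle p_m,\partial_-w_m\rangle\Big)-\partial_-p_n . \tag{20}$$
The derivative is taken at fixed $\partial_-w_m$. Only finitely many $R^n_F$ are nonzero, and they contain no $\partial_+$ derivatives. They do not depend on the choice of density, since $P=D_+Q$ gives $p_n=\partial Q/\partial w_n$ and $R^n=0$.

Finally, $\delta_FC_m=(\partial_+-D_+)X_Fw_m$. Using (16) once more, we see that $S$ is invariant if
$$\delta_F\lambda^n=-R^n_F-\frac{\partial}{\partial w_n}\sum_m\langle\lambda^m,X_Fw_m\rangle . \tag{21}$$
This law keeps the number of nonzero multipliers finite.

*Closure.* On $\gamma$, $w_n$ and $b$ the algebra closes by (3). The second term of (21) is the natural action on covectors, which also closes. So $[\delta_F,\delta_{F'}]-\delta_{[F,F']}$ can only shift $\lambda^n$ by some functions $\rho^n(x^+,w_m,\partial_-w_m,b)$, of which finitely many are nonzero.

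This shift is a symmetry of $S$, so $\sum_n\langle\rho^n,C_n\rangle$ is a total derivative. Vary it with respect to $w_n$, $n\ge1$, at a configuration with all $C_m=0$. We get $\rho^{n-1}=-\partial_+\rho^n$, and descending in $n$ gives $\rho^n=0$ on such configurations. But on them the arguments of $\rho^n$ take arbitrary values at any given point. Hence $\rho^n$ vanishes identically.

The two sectors commute exactly. The variations of $w_n,b,\lambda^n$ involve neither $\gamma$ nor any barred field, and on $\gamma$ the sectors act from opposite sides. Thus $W^\infty_+\times W^\infty_-$ is realized without any use of the field equations.

*Field equations.* Varying the multipliers gives (8b). Varying $w_n$ with $n\ge1$ gives $\lambda^{n-1}=-\partial_+\lambda^n$, so all $\lambda^n$ vanish. Varying $w_0$ then gives $\pi b=0$. The equations of $b$ and $\gamma$ are
$$j-\gamma\bar b\gamma^{-1}=-(f+w_0),\qquad \partial_-(j-\gamma\bar b\gamma^{-1})+\partial_+b-[j-\gamma\bar b\gamma^{-1},b]=0 .$$
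Together they give $\partial_+b+[f+w_0,b]=\partial_-w_0\in\mathfrak g^e$. By (i), $b=0$ and $\partial_-w_0=0$. The mirror argument gives $\bar\lambda^n=0$, $\bar b=0$ and $\partial_+\bar w_0=0$. The equations of $b$ and $\bar b$ are now (8a), and (8c) follows from (8b).

The converse is immediate. So the field equations of $S$ are exactly the constraints (8), together with $b=\bar b=\lambda^n=\bar\lambda^n=0$. This proves (C).

For an integral grading, (17) reduces to the usual Toda action upon eliminating auxiliary fields. The pairs $(w_{n+1},\lambda^n)$ and their mirror images are eliminated first, leaving $S_1$. Next, the calculation leading to (19) shows that $S_1$, with $f+w_0$ replaced by a general $A\in f+\mathfrak g_{\ge0}$, is invariant under gauge transformations with values in $\exp\mathfrak g_{>0}$. By (ii) we may therefore trade $(\nu,w_0)$ and $(\bar\nu,\bar w_0)$ for such unconstrained $A$ and $\bar A$, and set $\gamma=g$. The fields $A$ and $\bar A$ act as multipliers imposing $b\in\mathfrak g_{>0}$ and $\bar b\in\mathfrak g_{<0}$. The remaining algebraic equations give $b=geg^{-1}$ and $\bar b=g^{-1}fg$. We are left with
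$$S=\Gamma[g]-\int d^2x\,\langle f,geg^{-1}\rangle ,$$
whose field equation is (10).

If one eliminates instead the towers and $b,\bar b$, one obtains, up to normalization, the functional (2.31) of de Boer and Goeree [10]. The law $\delta\gamma=-\epsilon\gamma+\gamma\bar\epsilon$ also appears there, with parameters containing true derivatives of the currents. What is new in (17) is that the whole coset is present with its pointwise transformation law, that the algebra closes on all fields, and that every inverse Higgs constraint is a field equation.

**7. Conclusion.** We have shown that the coset description of [1] extends to every Toda system attached to an $sl_2$ embedding in a simple Lie algebra, once two central generators are added. Without them it exists only for $sl_2$ and $sl_3$. The composite generators act trivially on every finite-dimensional coset of $\mathcal H$, and no other $\mathfrak g$ can act on a surface. This accounts for the bosonic examples found in [1,3,5], and shows that the expectation stated in [1] fails in its literal form for all the remaining algebras.

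The action (17) solves the off-shell problem of [1] for all $\mathfrak g$, in the realization where the $W$ generators leave $x^\pm$ fixed. For $sl_3$ this realization transforms solutions in the same way as that of [1]. We have not constructed an action for the variant in which the coordinates move, which by (B) has no counterpart at higher rank. The extension to superalgebras also remains to be worked out.
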